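\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rk}{\mathsf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Jeulin's Local Time Transformation,\\ Rapid Mixing and Cycles of the Zeta Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeulin's transformation sends a normalized Brownian excursion to half of its local time profile, read at the quantiles of its occupation measure. It preserves the law of the excursion. We prove that it is exact, hence ergodic and mixing of all orders, and that correlations of Lipschitz functionals decay faster than every power of the number of iterations. The proof couples two excursions conditioned on nearby local time profiles, and corrects their discrepancy by regrafting small sub-excursions. As an application, we show that the cycle of the zeta map through a uniform Dyck path is asymptotically equidistributed with respect to the excursion law.
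\end{abstract}

\noindent\textbf{MSC 2020:} 60J55; 60J65; 37A25; 60C05.\\
\textbf{Keywords:} Brownian excursion, local time, Jeulin's identity, exact endomorphism, asymptotic coupling, Kingman's coalescent, zeta map.

\tableofcontents

\section{Introduction}

Let $e$ be a normalized Brownian excursion, $\ell(y)$ its total local time at level $y$, and $H(y)=\int_0^y\ell(z)\dd z$ the time it spends below $y$. A theorem of Jeulin \cite{Jeu} (see also \cite{BY}) states that
\begin{equation}\label{eq:J}
(Je)(u):=\tfrac12\,\ell\big(H^{-1}(u)\big),\qquad 0\le u\le1,
\end{equation}
is again a normalized Brownian excursion. Thus $J$ preserves the excursion law $\nu$. It is far from invertible, since $Je$ depends only on the occupation measure of $e$.

Identity \eqref{eq:J} relates the depth-first and breadth-first explorations of the Brownian tree. It has been extended to inhomogeneous continuum random trees \cite{AMP}, and to Brownian motion up to a fixed time \cite{AFP}. On Dyck paths its counterpart is the zeta map of $q,t$-Catalan combinatorics \cite{AKOP,Hag,ALW}, the bijection which sorts the steps of a path by height.

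This paper concerns the iterates of $J$. Is $J$ ergodic, and how much does $J^ne$ remember about $e$?

These questions have a long history for the other classical measure-preserving map built from local time, L\'evy's transformation $B\mapsto|B|-L^0$. Its ergodicity was posed as a problem by Revuz and Yor \cite{RY}. Dubins and Smorodinsky \cite{DS} treated a discrete version, Malric \cite{Mal} proved that its orbits are dense, and Prokaj \cite{Pro} gave a criterion for mixing. Ling \cite{Lin} recently proved that it is exact.

For $J$, the available results describe a single step. Aldous \cite{Ald} and Warren \cite{War} identified the law of $e$ given $Je$, and Warren and Yor \cite{WY} solved the parallel problem for reflected Brownian motion. To the best of our knowledge, nothing was known about the long-run behaviour of the iterates, not even whether $J$ has a non-constant invariant function. We also know of no result on the typical cycles of the zeta map. Cycles of Dyck path bijections other than involutions are generally regarded as hard to analyse, see \cite{Cal}.

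We obtain three results, which Table~\ref{tab} places in context. First, $J$ is exact. Second, the conditional expectation of a Lipschitz functional of $e$ given $J^ne$ converges to a constant faster than every power of $1/n$. This implies a central limit theorem for ergodic sums. Third, for all but a vanishing fraction of long Dyck paths, the cycle of the zeta map through the path is long and is distributed approximately according to $\nu$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Paper & Transformation & Result\\
\midrule
Malric \cite{Mal} & L\'evy & dense orbits\\
Ling \cite{Lin} & L\'evy & exactness\\
\midrule
Jeulin \cite{Jeu} & Jeulin & invariance of $\nu$\\
Aldous \cite{Ald}, Warren \cite{War} & Jeulin & law of $e$ given $Je$\\
This paper & Jeulin & exactness, superpolynomial mixing\\
\bottomrule
\end{tabular}
\caption{Results on the two local time transformations.}\label{tab}
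\end{table}

The proof follows the Markov chain that inverts $J$. Two copies of this chain with different starting points can never meet, because each state determines all the earlier ones. We make them approach each other instead. The general plan is that of asymptotic coupling for stochastic partial differential equations \cite{Hai,HM}: fine scales of the error contract by themselves, and coarse scales are removed by a small change of measure. See \cite{KNS} for the use of approximate controllability in such schemes. Here the contraction comes from a variance bound for Aldous's coalescent, and the control consists in moving small sub-excursions along their local time axes. The coupling requires the two paths to agree near time $0$. We remove this restriction using the invariance of $Je$ under time reversal of $e$.

We do not determine the true mixing rate or the order of the cycle lengths. Section~\ref{sec:disc} comments on these questions.

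Section~\ref{sec:not} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:pre} collects tools for the conditioned excursion. The coupling is built in Section~\ref{sec:coup}, the mixing results are deduced in Section~\ref{sec:mix}, and Section~\ref{sec:zeta} treats the zeta map. Appendix~\ref{app:cov} contains the variance computations and Appendix~\ref{app:bm} the Brownian estimates.

\section{Notions of mixing, notation, conventions}\label{sec:not}

\subsection{Exactness and the inverse kernel}

Let $\cE$ be the space of continuous functions $e:[0,1]\to[0,\infty)$ with $e(0)=e(1)=0$, equipped with the supremum norm. The map $J$ is \emph{exact} if $\bigcap_n\sigma(J^n)$ is $\nu$-trivial. Exactness implies ergodicity and mixing of all orders.

Let $K(f,\cdot)$ be a regular conditional law of $e$ given $Je=f$ under $\nu$. Then $\nu K=\nu$, and for $\varphi\in L^2(\nu)$,
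\begin{equation}\label{eq:K}
\E_\nu[\varphi\mid J^n]=(K^n\varphi)\circ J^n .
\end{equation}

\subsection{Local times, ranks and clocks}

Local times $L^y_t$ are occupation densities, and $\ell(y)=L^y_1$. The \emph{rank} of a time $t$ is $\rk(t):=H(e(t))$. The map $\rk$ preserves Lebesgue measure on $[0,1]$. For $f\in\cE$ put
\[
h_f(u):=\int_0^u\frac{\dd v}{2f(v)},\qquad
\tau_f(u):=\int^u\frac{\dd v}{f(v)^2},\qquad m_f:=\tau_f^{-1}.
\]
The function $\tau_f$ is defined up to an additive constant. For $\nu$-almost every $f$ it is a bijection from $(0,1)$ onto $\R$, by \eqref{eq:lamp} below and time reversal.

If $f=Je$, then $\ell=2f\circ H$, $H^{-1}=h_f$ and $e=h_f\circ\rk$. We call $\tau_f(H(y))$ the \emph{clock} of the level $y$. Its increments are the integrals of $4/\ell$. The clock is $-\infty$ for $y=0$ and $+\infty$ for $y\ge\max e$.

\subsection{Conventions}

The letter $C$ denotes absolute constants, which may change from line to line. We write $O(\delta^\infty)$ for a quantity that is $O(\delta^p)$ as $\delta\to0$, for every $p$. A function $g$ is called \emph{$\Lambda$-H\"older} if $|g(u)-g(v)|\le\Lambda|u-v|^{1/3}$ for all $u,v$. The functions associated with $f$ and $\bar f$ are written $h,\tau,m$ and $\bar h,\bar\tau,\bar m$.

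\section{Main results}\label{sec:main}

\subsection{The excursion conditioned on its local time}

Times $S_1,\dots,S_n$ span an ordered tree in $e$. Leaf $i$ has height $e(S_i)$, the leaves are ordered as the times are, and the lineages of $i$ and $j$ merge at the minimum of $e$ between $S_i$ and $S_j$. We rely on the following description of $K$. In the variable $y$, the merging rate below reads $4/\ell(y)$.

\begin{theorem}[Aldous \cite{Ald}; see also Warren \cite{War}]\label{thm:ald}
For $\nu$-almost every $f$ the following holds. Let $e$ have law $K(f,\cdot)$, and let $S_1,\dots,S_n$ be independent uniform times, independent of $e$. Given the ranks $\rk(S_i)$, the ordered tree is obtained as follows, with heights measured by their clocks. Lineage $i$ starts at $\tau_f(\rk(S_i))$ and runs downwards. Each pair of lineages present merges at rate one. At each merger, an independent fair coin decides which of the two lies on the left.
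\end{theorem}

By discarding countably many null sets, we fix a Borel set $\cE_0$ with $\nu(\cE_0)=1$ such that every $f\in\cE_0$ has the following properties. It is positive on $(0,1)$, $\tau_f$ is onto, Theorem~\ref{thm:ald} holds, and $K(f,\cdot)$ is carried by the paths $e\in\cE_0$ with $Je=f$ and $H^{-1}=h_f$.

\subsection{Coupling and mixing}

\begin{definition}
Let $a(\delta):=\exp(-\sqrt{\log(1/\delta)})$. Two paths $f,\bar f\in\cE_0$ are \emph{$\delta$-close} if $f=\bar f$ on $[0,a(\delta)]$ and, when the clocks are normalized so that $\tau=\bar\tau$ near $0$,
\[
d(f,\bar f):=\|\bar h-h\|_{L^2(0,1)}+\|\bar m-m\|_{L^2(\R)}\le\delta .
\]
\end{definition}

Our first result says that one step of $K$ improves closeness superlinearly.

\begin{theorem}\label{thm:coup}
There exist $\kappa>0$ and, for all small $\delta$, measurable functions $b_\delta:\cE\to[0,1]$ with $\int b_\delta\dd\nu=O(\delta^\infty)$, with the following property. If $f,\bar f$ are $\delta$-close, there is a coupling $(e^*,\bar e)$ of $K(f,\cdot)$ and $K(\bar f,\cdot)$, measurable in $(f,\bar f)$, such that
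\[
e^*,\bar e\ \text{ are $\delta^{1+\kappa}$-close}\qquad\text{and}\qquad\|e^*-\bar e\|_\infty\le\delta^{1/10}
\]
with probability at least $1-3a(\delta)-b_\delta(f)-b_\delta(\bar f)$.
\end{theorem}

From it we derive the main theorem.

\begin{theorem}\label{thm:mix}
Jeulin's transformation is exact. For every $p>0$ there is $C_p<\infty$ such that, for all Lipschitz $\varphi:\cE\to\R$ and all $n\ge1$,
\begin{equation}\label{eq:rate}
\Big\|\E_\nu[\varphi\mid J^n]-\int\varphi\dd\nu\Big\|_{L^2(\nu)}\le C_p\,\mathrm{Lip}(\varphi)\,n^{-p}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:clt}
Let $\varphi$ be Lipschitz and $\psi\in L^2(\nu)$. Then
\[
|\mathrm{Cov}_\nu(\varphi,\psi\circ J^n)|\le C_p\,\mathrm{Lip}(\varphi)\|\psi\|_2\,n^{-p}.
\]
Moreover, $n^{-1/2}\sum_{k<n}(\varphi\circ J^k-\int\varphi\dd\nu)$ converges in law under $\nu$ to a centred Gaussian variable with variance $\mathrm{Var}_\nu(\varphi)+2\sum_{k\ge1}\mathrm{Cov}_\nu(\varphi,\varphi\circ J^k)\ge0$.
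\end{corollary}

The area, the maximum and the value at a fixed time are examples of Lipschitz functionals.

\subsection{Cycles of the zeta map}

Let $w$ be a Dyck path with $2n$ steps. List its steps by increasing height of their right endpoints, breaking ties from left to right, and replace every step by its opposite. The resulting path is $\zeta w$. This is the zeta map, a bijection of the set of Dyck paths with $2n$ steps \cite{AKOP,Hag,ALW}. Let $\mathcal O(w)$ be the cycle of $\zeta$ containing $w$. Let $[w]\in\cE$ be the path $t\mapsto w(2nt)/\sqrt{2n}$, with linear interpolation.

\begin{theorem}\label{thm:zeta}
Let $w_n$ be a uniform Dyck path with $2n$ steps, and let $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item For each $k$, $([w_n],[\zeta w_n],\dots,[\zeta^kw_n])$ converges in law to $(e,Je,\dots,J^ke)$, where $e$ has law $\nu$.
\item For the weak topology,
\[
\frac1{|\mathcal O(w_n)|}\sum_{w\in\mathcal O(w_n)}\boldsymbol\delta_{[w]}\longrightarrow\nu\qquad\text{in probability}.
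\]
In particular $|\mathcal O(w_n)|\to\infty$ in probability.
\end{enumerate}
\end{theorem}

The link between sorting steps by height and \eqref{eq:J}, which underlies (i), is well known; compare \cite{AMP,AFP}. The new assertion is (ii).

\section{Discussion, related transformations, and open questions}\label{sec:disc}

\paragraph{Comparison with L\'evy's transformation.}
The iterates of L\'evy's transformation are martingales in one filtration, and the arguments of \cite{Pro,Lin} use this fact. By contrast, the past of $Je$ depends on the part of $e$ below a level, which includes both ends of the time interval. Our proof uses no result on L\'evy's transformation.

\paragraph{Other conventions.}
Let $\mathcal R$ denote time reversal. Some definitions of the zeta map differ from ours by a reversal of the input or of the output. Since $J\mathcal R=J$, their limits are $J$ or its conjugate $\mathcal RJ\mathcal R$. Theorem~\ref{thm:zeta}(ii) holds for them with the same proof.

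\paragraph{Open questions.}
We do not know whether \eqref{eq:rate} holds with an exponential rate, or whether the natural extension of $J$ is Bernoulli. In the proof of Theorem~\ref{thm:zeta}, the number of iterations is fixed before the length of the path grows. It therefore gives no rate for the divergence of $|\mathcal O(w_n)|$.

\section{Preliminary results on the conditioned excursion}\label{sec:pre}

Throughout this section $f,\bar f\in\cE_0$. Unless stated otherwise, $e$ has law $K(f,\cdot)$.

\subsection{Changing the profile}

Two conditioned excursions differ by a change of space and time. This is the principle behind the Brownian burglar of \cite{WY}. Put
\begin{equation}\label{eq:nat}
\chi:=\bar m\circ\tau,\qquad A(t):=\int_0^t\chi'(\rk(s))\dd s,\qquad
\bar e(A(t)):=\bar h\big(\chi(\rk(t))\big).
\end{equation}
Here $\chi$ is an increasing $C^1$ diffeomorphism of $(0,1)$. Since $\rk$ preserves Lebesgue measure, $A$ is an increasing homeomorphism of $[0,1]$.

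\begin{lemma}\label{lem:nat}
The path $\bar e$ has law $K(\bar f,\cdot)$.
\end{lemma}

\begin{proof}
Sample $\bar e$ at independent uniform times $\bar S_i$, and put $S_i=A^{-1}(\bar S_i)$. Relative to uniform sampling, the law of $(e,S_1,\dots,S_n)$ has density $\prod_i\chi'(\rk(S_i))$. This is a function of the ranks, so the conditional law of the tree given the ranks is still that of Theorem~\ref{thm:ald}. The ranks in $\bar e$ are the variables $\chi(\rk(S_i))$, which are independent and uniform. As $\bar\tau\circ\chi=\tau$, the trees in $e$ and in $\bar e$ coincide in clock coordinates.

Hence the values of $\bar e$ at the ordered sample have the same joint law as under $K(\bar f,\cdot)$, for every $n$. Their linear interpolation on a regular grid converges uniformly to $\bar e$, which proves the claim.
\end{proof}

\subsection{Bounds on centred additive functionals}

The next lemma bounds an additive functional by a primitive of its density. It is proved in Appendix~\ref{app:cov}.

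\begin{lemma}\label{lem:var}
Let $q\in L^1(0,1)$ vanish near $0$ and satisfy $\int_0^1q=0$. Put $P(\sigma):=\int_0^{m(\sigma)}q(u)\dd u$, and assume $P\in L^2(\R)$.
\begin{enumerate}[label=(\roman*)]
\item Let $S$ be an independent uniform time and $y\in[0,e(S))$ a function of $e(S)$. Let $g$ be the last time before $S$ at which $e=y$, and let $\lambda\in(0,\infty]$ be the difference of the clocks of $e(S)$ and $y$. Then
\[
\E\Big[\Big(\int_g^Sq(\rk(s))\dd s\Big)^2\Big]\le5\,\E[\lambda\wedge1]\,\|P\|_2^2,
\qquad \E[S-g]\le\E[\lambda\wedge1].
\]
\item Let $y,\eps>0$, and let $\sigma_0,\sigma_1$ be the clocks of $y$ and $y+\eps$. Summing over the excursion intervals $I$ above $y$ of height less than $\eps$,
\[
\E\sum_I\Big(\int_Iq(\rk(s))\dd s\Big)^2\le\int_{\sigma_0}^{\sigma_1}P(\sigma)^2\dd\sigma .
\]
\end{enumerate}
\end{lemma}

\subsection{Moving small excursions}\label{ssec:mark}

Fix $0<\eps<r$ and an offset $\omega>0$. The levels $\omega+kr$, $k\ge0$, are called \emph{fine levels}. An excursion above a fine level is \emph{marked} if its height is less than $\eps$ and its duration lies in $[\eps^2,2\eps^2]$. There are finitely many of them. The \emph{position} $U_i$ of a marked excursion above $y$ is the value of $L^y$ during that excursion.

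Cutting out all marked excursions gives the \emph{pruned path}. A marked excursion meets no fine level in its interior, so pruning does not affect local time at fine levels. Let $\cG$ be generated by the pruned path and by the marked excursions at each level, listed by decreasing duration. The path $e$ is recovered from $\cG$ and the positions.

\begin{lemma}\label{lem:pos}
For almost every $(f,\omega)$ the following holds under $K(f,\cdot)$. Given $\cG$, the positions are independent, and those at level $y$ are uniform on $[0,\ell(y)]$.
\end{lemma}

\begin{proof}
Fix $y>0$. Under It\^o's measure, an excursion that hits $y$ continues as a Brownian motion until it hits $0$. Its excursions above and below $y$ come from independent Poisson processes, and $\ell(y)$ is determined by those below \cite[Chapter~XII]{RY}. Redrawing uniformly the positions of the marked excursions above $y$ therefore preserves It\^o's measure. It also preserves the total duration. By disintegration and scaling, it preserves $\nu$ for almost every $y$.

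Redrawing at one fine level changes neither the data generating $\cG$ nor the positions at other fine levels. Composing these operations proves the assertion under $\nu$ for almost every $\omega$. Since $Je$ is $\cG$-measurable, we may condition on it.
\end{proof}

\subsection{Three elementary inequalities}

\begin{lemma}\label{lem:el}
\begin{enumerate}[label=(\roman*)]
\item If $A$ is an increasing homeomorphism of $[0,1]$, then $\|A-\mathrm{id}\|_\infty^3\le3\|A-\mathrm{id}\|_2^2$.
\item If $g$ is $\Lambda$-H\"older on $[0,1]$ and $g(0)=0$, then $\|g\|_\infty^5\le32\Lambda^3\|g\|_2^2$.
\item If $f,\bar f\le\Lambda$, then $\|\bar m-m\|_{L^2(\R)}\le\Lambda\|\bar\tau-\tau\|_{L^2(0,1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $A(t)-t=\eta>0$, then $A(s)-s\ge\eta-(s-t)$ on $[t,t+\eta]\subset[0,1]$. The negative case is symmetric.

(ii) If $|g(u)|=\eta$, then $u\ge(\eta/\Lambda)^3$, and $|g|\ge\eta/2$ on $[u-(\eta/2\Lambda)^3,u]$.

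(iii) A point $\sigma$ lies between $\tau(u)$ and $\bar\tau(u)$ exactly when $u$ lies between $m(\sigma)$ and $\bar m(\sigma)$. Both $m$ and $\bar m$ are $\Lambda^2$-Lipschitz, so on this region $|\bar m(\sigma)-m(\sigma)|\le\Lambda^2|\bar\tau(u)-\tau(u)|$. Integrate this inequality over the region.
\end{proof}

\section{Proof of the coupling result, Theorem~\ref{thm:coup}}\label{sec:coup}

The construction has four steps.
\begin{enumerate}
\item We draw $e$ from $K(f,\cdot)$ and obtain $\bar e$ from \eqref{eq:nat}. Their discrepancy is described by an additive functional $V$ of $e$, whose size is roughly $\delta$.
\item By Lemma~\ref{lem:var}, $V$ is approximated with error much smaller than $\delta$ by a function with few values, one for each large sub-excursion.
\item We move marked excursions so as to reproduce these values. This gives a path $\tilde e$ whose law is close to $K(f,\cdot)$ in total variation.
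\item We check that the two discrepancies cancel in $L^2$.
\end{enumerate}

\subsection{Scales and regular paths}

The constant $\kappa$ is small and absolute, and $\delta$ is small in terms of $\kappa$. Put $a:=a(\delta)$, $a_1:=a(\delta^{1+\kappa})$ and
\[
\Lambda:=\delta^{-\kappa},\qquad\rho:=\Lambda^{-104},\qquad N:=\lceil\rho^{-22}\rceil,\qquad r:=\frac\rho{6N},\qquad\eps:=\delta^{3/5}.
\]
We write $\delta^{\alpha-}$ for $\delta^{\alpha-C\kappa}$, with $C$ independent of $\kappa$. Fixed powers of $\Lambda,\rho,N,r$ are absorbed by this notation. Only finitely many such bounds occur, and $\kappa$ is chosen so that $C\kappa<1/100$ in each of them.

Let the offset $\omega$ be uniform on $[\rho,2\rho)$ and independent of $e$, and include it in $\cG$. The \emph{coarse levels} are $y_j:=\omega+j\rho$, $j\ge0$. They are fine levels. We also put $y_{-1}=y_{-2}:=0$.

A \emph{branch} of generation $j\ge0$ is an excursion interval above $y_j$ on which $e$ reaches $y_{j+1}$. Its \emph{parent} $I^-$ is the branch of generation $j-1$ containing it, or $[0,1]$ if $j=0$.

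A branch $I$ of generation $j$ has $N$ \emph{blocks}, with bases $z=y_j+\rho/2+3ir$, $0\le i<N$. The levels of a block are $z$, $z+r$ and $z+2r$. A block has two \emph{windows}. One runs from the first visit of $z$ to the first visit of $z+3r$ in $I$. The other runs from the last visit of $z+3r$ to the last visit of $z$ in $I$. All windows of all branches have disjoint interiors.

Let $C_0$ be the absolute constant chosen in Appendix~\ref{app:bm}. A block is \emph{good} if:
\begin{itemize}
\item each of its windows lasts at most $C_0r^2$ in the pruned path, stays above $z-C_0r$, and carries local time at least $r/C_0$ at each level of the block;
\item each level of the block has at least $r/(C_0\eps)$ marked excursions in the whole path.
\end{itemize}
Branches and good blocks are determined by $\cG$.

Call $f$ \emph{regular} if
\begin{enumerate}[label=(F\arabic*)]
\item $f$ and $h$ are $\Lambda$-H\"older;
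\item $h(a)\ge\sqrt a/\log(1/\delta)$;
\item $\tau(a_1/2)-\tau(1/\Lambda)\ge3\log(1/a_1)$.
\end{enumerate}
For the pair $(e,\omega)$ we consider the conditions
\begin{enumerate}[label=(E\arabic*)]
\item $e$ is $\Lambda$-H\"older;
\item $e\le\sqrt{a_1}\log(1/\delta)$ on $[0,a_1]\cup[1-a_1,1]$;
\item every branch has at least $N/2$ good blocks.
\end{enumerate}

\begin{lemma}\label{lem:typ}
Under $\nu$, each of these six conditions fails with probability $O(\delta^\infty)$, uniformly in $\omega$.
\end{lemma}

The proof is in Appendix~\ref{app:bm}. Set $b_\delta(f):=1$ if $f$ is not regular or lies in the null set excluded by Lemma~\ref{lem:pos}. Otherwise let $b_\delta(f)$ be the probability that one of (E1)--(E3) fails when $e$ has law $K(f,\cdot)$. Since $\nu K=\nu$, we have $\int b_\delta\dd\nu=O(\delta^\infty)$.

For the rest of the section, $f$ and $\bar f$ are $\delta$-close and $b_\delta(f),b_\delta(\bar f)<1$. Otherwise there is nothing to prove. Then $\ell\le2\Lambda$ and $\max e=h(1)\le\Lambda$. For small $\delta$,
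\begin{equation}\label{eq:ha}
h(a)\ge1/\Lambda,\qquad \sqrt{a_1}\log(1/\delta)+\eps<h(a).
\end{equation}
The path visits at most $\Lambda/r$ fine levels. The total duration $\mu$ of the marked excursions therefore satisfies
\begin{equation}\label{eq:mu}
\mu\le2\Lambda^2\eps/r\le\delta^{3/5-}\le r^2 .
\end{equation}

\subsection{The discrepancy before the correction}

Let $\gamma(y):=(1,\,1/(2y),\,1/y^2)$, with coordinates numbered $0,1,2$. For a path $x$ and a vector $v\in\R^3$ put
\[
\Gamma_x(t):=\int_{a_1}^t\gamma(x(s))\dd s,\qquad \Pi_tv:=v-v_0\,\gamma(e(t)).
\]
For a function $v$, we write $\Pi v$ for $t\mapsto\Pi_tv(t)$. If two paths agree on $[0,a_1]$, the last two coordinates of the difference of their functions $\Gamma$ are the differences of their functions $h$ and $\tau$.

Define $\bar e$ by \eqref{eq:nat}, and set
\[
V(t):=\int_0^t(\psi+q)(\rk(s))\dd s,\qquad
\psi:=\gamma\circ\bar h-\gamma\circ h,\qquad
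q(u):=\frac{\mathrm d}{\mathrm du}\int_u^{\chi(u)}\gamma(\bar h(v))\dd v .
\]
Both $\psi$ and $q$ vanish on $(0,a]$. Also $\int_0^1q=0$ and $V_0=A-\mathrm{id}$. The function $P$ of Lemma~\ref{lem:var} is $P(\sigma)=\int_{m(\sigma)}^{\bar m(\sigma)}\gamma(\bar h(v))\dd v$. On $[a,1]$ we have $h,\bar h\ge1/\Lambda$, so
\begin{equation}\label{eq:psiP}
\|\psi\|_2\le C\Lambda^3\delta,\qquad\|P\|_2\le C\Lambda^2\delta .
\end{equation}

Define $j(t)\ge-1$ by $y_{j(t)}<e(t)\le y_{j(t)+1}$. For $i\in\{0,1\}$, let $g_i(t)$ be the last time before $t$ at which $e=y_{j(t)-i}$, and put
\[
R^{(i)}(t):=V(t)-V(g_i(t)).
\]
For a branch $I$, let $v_I$ be the value of $V$ at its left endpoint, and let $\hat v_I:=\E[v_I\mid\cG]$. We put $v_{[0,1]}=\hat v_{[0,1]}:=0$.

\begin{lemma}\label{lem:good}
There is an event $\Omega_1$, of probability at least $1-2a-C/\Lambda-b_\delta(f)$, on which (E1)--(E3) hold and:
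\begin{enumerate}[label=(\roman*)]
\item $e\ge\Lambda^{-3}$ on $[a_1,1-a_1]$;
\item $\|V\|_2\le\Lambda^4\delta$, and $\|R^{(i)}\|_2\le\Lambda^{-9}\delta$ for $i=0,1$;
\item there are at most $\rho^{-4}$ branches, and each satisfies $|v_I-\hat v_I|\le\delta^{5/4}$ and $|\hat v_I|\le\rho^{-2}\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the pairs of times whose ranks both exceed $a_1/2$ and whose lineages merge below level $\Lambda^{-3}$. Since $H(\Lambda^{-3})\le1/\Lambda$, Theorem~\ref{thm:ald} and (F3) bound the expected measure of this set by $a_1^3$. If $e(t)<\Lambda^{-3}$ for some $t\in[a_1,1-a_1]$, the pairs separated by $t$ contribute at least $2(a_1/2)^2$. So (i) fails with probability at most $2a_1\le2a$.

(ii) Lemma~\ref{lem:var}(i) with $y=0$ and \eqref{eq:psiP} give $\E\|V\|_2^2\le C\Lambda^6\delta^2$. Now fix $\omega$ and take $y=y_{j(S)-i}$. We bound the term with $q$ by the lemma, and the term with $\psi$ by
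\[
\Big|\int_g^S\psi(\rk(s))\dd s\Big|^2\le(S-g)\|\psi\|_2^2 .
\]
This gives $\E\|R^{(i)}\|_2^2\le C\Lambda^6\delta^2\,\E[\lambda\wedge1]$.

We have $e(S)-y\le3\rho$, so the interval $[H(y),\rk(S)]$ has length at most $6\Lambda\rho$. If $f(\rk(S))\ge\rho^{1/4}$, then $f\ge\rho^{1/4}/2$ on this interval by (F1), and $\lambda\le24\Lambda\rho^{1/2}$. The opposite case has probability at most $\rho^{1/4}\int_0^1\mathrm du/f(u)\le2\Lambda\rho^{1/4}$. Therefore
\[
\E\|R^{(i)}\|_2^2\le C\Lambda^7\rho^{1/4}\delta^2=C\Lambda^{-19}\delta^2 .
\]
By Markov's inequality, (ii) fails with probability at most $C/\Lambda$.

(iii) By (E1), a branch $I$ of generation $j$ spends time at least $(\rho/\Lambda)^3$ in $(y_j,y_{j+1})$. These sets of times are disjoint, so there are at most $(\Lambda/\rho)^3\le\rho^{-4}$ branches. On the set belonging to $I$ we have $v_I=V-R^{(0)}$. Hence (ii) gives
\[
|v_I|\le2\Lambda^4\delta(\Lambda/\rho)^{3/2}\le\tfrac12\rho^{-2}\delta .
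\]

Let $c_i$ be the increment of $V$ over the marked excursion $i$. It is $\cG$-measurable. Up to a $\cG$-measurable term, $v_I$ is the sum of the $c_i$ over the marked excursions placed before $I$. By Lemma~\ref{lem:pos},
\[
\E\big[|v_I-\hat v_I|^2\mid\cG\big]\le\sum_i|c_i|^2 .
\]
A given height lies within distance $\eps$ above a fine level with probability at most $\eps/r$ over $\omega$. Applying Lemma~\ref{lem:var}(ii) to $q$ and the Cauchy--Schwarz inequality to $\psi$, we get
\[
\E\sum_i|c_i|^2\le\frac{2\eps}r\|P\|_2^2+4\eps^2\|\psi\|_2^2\le\delta^{13/5-}.
\]
We sum over branches on the $\cG$-measurable event that there are at most $\rho^{-4}$ of them. The probability that this event holds and some $|v_I-\hat v_I|$ exceeds $\delta^{5/4}$ is at most $\delta^{1/10-}\le1/\Lambda$.
\end{proof}

\begin{lemma}\label{lem:bar}
On $\Omega_1$ we have $\bar e=e$ on $[0,a_1]$, $V_0=0$ outside $(a_1,1-a_1)$, and
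\[
\|\bar e-e\|_\infty\le\delta^{2/9-},\qquad\|\Gamma_{\bar e}-\Gamma_e-\Pi V\|_2\le\delta^{11/9-}.
\]
\end{lemma}

\begin{proof}
By (E2) and \eqref{eq:ha}, $\rk\le a$ on $[0,a_1]\cup[1-a_1,1]$. Together with $A(1)=1$, this gives the first two assertions.

We have $\|\chi-\mathrm{id}\|_2^2=\int(\bar m-m)^2\dd m\le\Lambda^2\delta^2$ and $\|A-\mathrm{id}\|_2\le\Lambda^4\delta$. By Lemma~\ref{lem:el}(i), both $\chi$ and $A$ are uniformly within $\delta^{2/3-}$ of the identity. By Lemma~\ref{lem:el}(ii), $\|\bar h-h\|_\infty\le\delta^{2/5-}$. Since $\bar h$ and $e$ are $\Lambda$-H\"older, \eqref{eq:nat} gives $\|\bar e\circ A-e\|_\infty\le\delta^{2/9-}$, and then $\|\bar e-e\|_\infty\le\delta^{2/9-}$.

A change of variables gives $V(t)=\Gamma_{\bar e}(A(t))-\Gamma_e(t)$. Hence
\[
\Gamma_{\bar e}(t)-\Gamma_e(t)-\Pi_tV(t)=\int_t^{A(t)}\big(\gamma(e(t))-\gamma(\bar e(s))\big)\dd s .
\]
If $A(t)\ne t$, then $e(t)\ge\Lambda^{-3}$, and $|\bar e(s)-e(t)|\le\delta^{2/9-}$ on the range of integration. The integral is thus at most $|V_0(t)|\,\delta^{2/9-}$ in norm. Lemma~\ref{lem:good}(ii) completes the proof.
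\end{proof}

\subsection{The correction}

Consider the $\cG$-measurable event that (E3) holds and $|\hat v_I|\le\rho^{-2}\delta$ for every branch. It contains $\Omega_1$. Outside this event we set $\tilde e:=e$. On it we proceed as follows.

Let $I$ be a branch with $N_I\ge N/2$ good blocks. For each good block, with base $z$, define \emph{loads} $x_0,x_1,x_2\in\R$ by
\begin{equation}\label{eq:load}
\sum_{k=0}^2x_k\,\gamma(z+kr)=\frac{\hat v_I-\hat v_{I^-}}{N_I}.
\end{equation}
This is a Vandermonde system with nodes $1/(z+kr)$. The nodes are at most $1/\rho$ and are separated by at least $r/\Lambda^2$. Lagrange's formula gives
\begin{equation}\label{eq:X}
|x_k|\le\frac{C\Lambda^4}{\rho^2r^2}\cdot\frac{\rho^{-2}\delta}N\le X:=\frac{\rho^{-5}\delta}{Nr^2}\le\delta^{1-}.
\end{equation}

For the level $y=z+kr$, the two windows occupy two intervals of the local time axis $[0,\ell(y)]$, each of length at least $r/C_0$. Consider the continuous function on this axis which goes linearly from $0$ to $x_k$ on the first interval, equals $x_k$ between the intervals, returns linearly to $0$ on the second, and vanishes elsewhere. Let $s_y$ be the sum of these functions over all good blocks having $y$ as a level. Their supports have disjoint interiors, so $|s_y|\le X$ and $|s_y'|\le C_0X/r$.

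Let $\mu_i$ be the duration of the marked excursion $i$, and $\mu_y$ the total duration of those at level $y$. If $s_y\not\equiv0$, then $\mu_y\ge r\eps/C_0$ because the blocks are good. In that case put
\[
\Phi_y(x):=x+\frac{\ell(y)}{\mu_y}\,s_y(x),
\]
and otherwise put $\Phi_y:=\mathrm{id}$. Then $|\Phi_y'-1|\le\delta^{2/5-}$, so $\Phi_y$ is an increasing homeomorphism of $[0,\ell(y)]$.

We define $\tilde e$ by reinserting each marked excursion into the pruned path at its own level $y$, in the position $\tilde U_i:=\Phi_y^{-1}(U_i)$. The intended effect of this operation is
\[
W(t):=\sum_{y\text{ fine}}s_y(L^y_t)\,\gamma(y).
\]

\begin{lemma}\label{lem:tv}
The law of $\tilde e$ is within $1/\Lambda$ of $K(f,\cdot)$ in total variation.
\end{lemma}

\begin{proof}
The maps $\Phi_y$ are $\cG$-measurable. Given $\cG$, the new positions are therefore independent, with densities $\Phi_y'$ relative to the uniform laws. By \eqref{eq:mu}, their number is at most $\mu/\eps^2\le\delta^{-3/5-}$. The chi-square divergence of their joint law from that of the old positions is thus at most
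\[
(1+\delta^{4/5-})^{\delta^{-3/5-}}-1\le\delta^{1/5-}.
\]
The total variation distance is at most the square root of this bound.
\end{proof}

\begin{lemma}\label{lem:tilde}
On $\Omega_1$, outside an event of probability $O(\delta^\infty)$, we have $\tilde e=e$ on $[0,a_1]$ and
\[
\|\tilde e-e\|_\infty\le\delta^{1/5-},\qquad\|\Gamma_{\tilde e}-\Gamma_e-\Pi W\|_\infty\le\delta^{21/20-}.
\]
\end{lemma}

\begin{proof}
\emph{Parts that do not move.} Let a branch $I$ start no later than $a_1$. By (E2) and \eqref{eq:ha}, the path before $I$ stays below $h(a)$ for every placement of the marked excursions. Hence $\hat v_I=\hat v_{I^-}=0$. Each $s_y$ therefore vanishes on $[0,L^y_{a_1}]$, and $\tilde e=e$ on $[0,a_1]$.

If $e(t)\le y_0$, then $t$ lies in no branch, and $s_y(L^y_t)=0$ for all $y$. No marked excursion crosses such a time. So $\tilde e(t)=e(t)$, $\Gamma_{\tilde e}(t)=\Gamma_e(t)$ and $W(t)=0$. It remains to work inside the excursion intervals above $y_0$. These are the same for $e$ and $\tilde e$, and both paths exceed $\rho$ there.

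\emph{The mass that is moved.} For a fine level $y$ with $s_y\not\equiv0$ put
\[
G_y(x,x'):=\sum_{i\text{ at level }y}\mu_i\big(\one_{\{U_i\le x'\}}-\one_{\{U_i\le x\}}\big).
\]
Given $\cG$, the terms are independent, have the same sign, and are bounded by $2\eps^2$. The mean is $\mu_y(x'-x)/\ell(y)$. When the mean is at most $X+2\delta^2$ in absolute value, the variance is at most $2\eps^2(X+2\delta^2)\le\delta^{11/5-}$.

We apply Bernstein's inequality to all such pairs $(x,x')$ in a grid of mesh $\delta^2\ell(y)$, and use that $G_y$ is monotone in each variable. Outside an event of probability $O(\delta^\infty)$,
\begin{equation}\label{eq:flux}
|G_y(x,\Phi_y(x))-s_y(x)|\le\delta^{21/20}\qquad\text{for all $x$ and all fine $y$}.
\end{equation}

\emph{Comparison of the paths.} A time $t$ outside the marked excursions corresponds to a time $\tilde t$ of $\tilde e$, with $\tilde e(\tilde t)=e(t)$ and $|\tilde t-t|\le\mu$. Marked excursions have height less than $\eps$ and duration at most $2\eps^2$. By (E1) and \eqref{eq:mu},
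\[
\|\tilde e-e\|_\infty\le\eps+\Lambda(\mu+2\eps^2)^{1/3}\le\delta^{1/5-}.
\]

For such a time $t$, the signed duration of the excursions at level $y$ that move from after $t$ to before $t$ is $G_y(L^y_t,\Phi_y(L^y_t))$. They all move in the same direction, and on them $\gamma(e)$ is within $C\eps\rho^{-3}$ of $\gamma(y)$. Summing \eqref{eq:flux} over the fine levels gives
\[
|\Gamma_{\tilde e}(\tilde t)-\Gamma_e(t)-W(t)|\le\delta^{21/20-}.
\]
Coordinate $0$ of this bound shows that $\tilde t-t$ is within $\delta^{21/20-}$ of $W_0(t)$. Also $|W|\le\delta^{1-}$. Between $t$ and $\tilde t$ we have $|\tilde e-e(t)|\le\delta^{1/5-}$, so
\[
|\Gamma_{\tilde e}(\tilde t)-\Gamma_{\tilde e}(t)-W_0(t)\gamma(e(t))|\le\delta^{21/20-}.
\]
Subtracting the last two bounds proves the claim outside the marked excursions.

Across a marked excursion, $W$ is constant, $\Pi W$ varies by at most $C|W|\eps\rho^{-3}$, and $\Gamma_{\tilde e}-\Gamma_e$ varies by at most $C\eps^2\rho^{-2}$. The claim extends to all times.
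\end{proof}

\subsection{Cancellation and conclusion}

\begin{lemma}\label{lem:cancel}
On $\Omega_1$ we have $\|\Pi(V-W)\|_2\le C\Lambda^{-3}\delta$.
\end{lemma}

\begin{proof}
Write $W=W^{\mathrm{win}}+W^{\mathrm{full}}$. Here $W^{\mathrm{win}}(t)$ is the contribution of the good block, if there is one, that has $t$ in a window. The term $W^{\mathrm{full}}(t)$ comes from the good blocks that have $t$ between their two windows. Other blocks contribute nothing.

In a window of a good block with base $z$, there are $\theta_k\in[0,1]$ such that
\[
\Pi_tW^{\mathrm{win}}(t)=\sum_{k=0}^2\theta_kx_k\big(\gamma(z+kr)-\gamma(e(t))\big).
\]
Since $|e(t)-z|\le Cr$ there, the norm of this vector is at most $CXr\rho^{-3}$. By \eqref{eq:mu}, each such window lasts at most $(C_0+1)r^2$, and there are at most $2N\rho^{-4}$ of them. By \eqref{eq:X},
\[
\|\Pi W^{\mathrm{win}}\|_2\le CXr\rho^{-3}\,(N\rho^{-4}r^2)^{1/2}=C\rho^{-10}N^{-1/2}\delta\le C\rho\delta .
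\]

Now consider $W^{\mathrm{full}}(t)$. For each generation $j$ with $0\le j<j(t)$, the time $t$ lies in one branch $I$ of generation $j$, between the two windows of every block of $I$. By \eqref{eq:load}, this branch contributes $\hat v_I-\hat v_{I^-}$, and these contributions telescope. If $t$ also lies in a branch $I$ of generation $j(t)$, that branch contributes $\theta(t)(\hat v_I-\hat v_{I^-})$ for some $\theta(t)\in[0,1]$. If it does not, put $\theta(t)=0$. By Lemma~\ref{lem:good}(iii),
\[
\big|V-W^{\mathrm{full}}-(1-\theta)R^{(1)}-\theta R^{(0)}\big|\le\delta^{5/4}\,\one_{\{e>y_0\}} .
\]
After applying $\Pi$, this error is at most $\delta^{5/4-}$.

Finally, $|\Pi_tR^{(i)}(t)|\le C\Lambda^6|R^{(i)}(t)|$ for every $t$. This is clear if $e(t)\ge\Lambda^{-3}$. Otherwise $e(g_i(t))<\Lambda^{-3}$ as well, so both $t$ and $g_i(t)$ lie outside $[a_1,1-a_1]$. Then $R^{(i)}_0(t)=0$ by Lemma~\ref{lem:bar}, and $\Pi_t$ leaves $R^{(i)}(t)$ unchanged. Lemma~\ref{lem:good}(ii) now gives the result.
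\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coup}]
On the event of Lemma~\ref{lem:tilde}, the paths $\tilde e$ and $\bar e$ agree on $[0,a_1]$ and are uniformly within $\delta^{1/10}$ of each other. By Lemmas~\ref{lem:bar}, \ref{lem:tilde} and~\ref{lem:cancel},
\[
\|\Gamma_{\bar e}-\Gamma_{\tilde e}\|_2\le C\Lambda^{-3}\delta .
\]
Both paths are bounded by $\Lambda$. Lemma~\ref{lem:el}(iii), applied to them, gives
\[
d(\tilde e,\bar e)\le C\Lambda^{-2}\delta\le\delta^{1+\kappa}.
\]
By Lemma~\ref{lem:nat}, $\bar e$ has law $K(\bar f,\cdot)$. By Lemma~\ref{lem:tv} and maximal coupling, there is a path $e^*$ with law $K(f,\cdot)$ and $\P(e^*\ne\tilde e)\le1/\Lambda$. The total probability of failure is at most $2a+C/\Lambda+b_\delta(f)\le3a+b_\delta(f)$. Each step of the construction, including the maximal coupling, is measurable in $(f,\bar f)$.
\end{proof}

\section{Proofs of the mixing results, Theorem~\ref{thm:mix} and Corollary~\ref{cor:clt}}\label{sec:mix}

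Until the last step, $\varphi$ is $1$-Lipschitz, with $|\varphi|\le1$ and $\int\varphi\dd\nu=0$. Put $\varphi_n:=K^n\varphi$ and $x_n:=\|\varphi_n\|_{L^2(\nu)}^2$. The sequence $(x_n)$ is non-increasing. All bounds below are uniform in $\varphi$ and $n$.

\subsection{From one step to many steps}

Let $\delta_k:=\delta^{(1+\kappa)^k}$. For small $\delta$ we have $\sum_{k\ge0}a(\delta_k)\le2a(\delta)$.

\begin{lemma}\label{lem:iter}
Let $f,\bar f$ be random paths, each with law $\nu$, and let $\mathcal C$ be the event that they are $\delta$-close. For small $\delta$ and $n,k\ge1$,
\begin{align}
\E\big[(\varphi_n(f)-\varphi_n(\bar f))^2;\mathcal C\big]&\le Ca(\delta),\label{eq:it1}\\
\E\big[(\varphi_{n+k}(f)-\varphi_{n+k}(\bar f))^2;\mathcal C\big]&\le C\big(x_n-x_{n+k}+a(\delta_k)\big)+O(\delta^\infty).\label{eq:it2}
\end{align}
\end{lemma}

\begin{proof}
Start from $(e_0,\bar e_0)=(f,\bar f)$. If $e_j,\bar e_j$ are $\delta_j$-close, draw the next pair from the coupling of Theorem~\ref{thm:coup}. Otherwise draw its components independently, each according to $K$. In the joint filtration, each component is a stationary Markov chain with kernel $K$.

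Let $\mathcal S_k\subset\mathcal C$ be the event that the first $k$ couplings succeed. On $\mathcal C$,
\[
\P(\mathcal S_k^c\mid f,\bar f)\le6a(\delta)+\beta,\qquad
\beta:=\sum_{j\ge0}\E\big[b_{\delta_j}(e_j)+b_{\delta_j}(\bar e_j)\mid f,\bar f\big].
\]
By stationarity, $\E\beta=O(\delta^\infty)$.

We have $\varphi_n(f)-\varphi_n(\bar f)=\E[\varphi(e_n)-\varphi(\bar e_n)\mid f,\bar f]$, and $|\varphi(e_n)-\varphi(\bar e_n)|\le\delta^{1/10}$ on $\mathcal S_n$. Jensen's inequality gives \eqref{eq:it1}.

The event $\{\beta>1/4\}$ has probability $O(\delta^\infty)$. On $\mathcal C\cap\{\beta\le1/4\}$, the conditional probability of $\mathcal S_k$ is at least $1/2$. The left side of \eqref{eq:it2} is therefore at most
\[
2\,\E\big[(\varphi_{n+k}(f)-\varphi_{n+k}(\bar f))^2;\mathcal S_k\big]+O(\delta^\infty).
\]
Insert $\varphi_n(e_k)$ and $\varphi_n(\bar e_k)$ in the difference. The two outer terms each have mean square $x_n-x_{n+k}$. The middle term is bounded by \eqref{eq:it1}, applied to $(e_k,\bar e_k)$ and $\delta_k$.
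\end{proof}

\subsection{From close paths to paths with a common beginning}

The following interpolation is constructed in Appendix~\ref{app:bm}.

\begin{lemma}\label{lem:interp}
For small $\delta$ there are random paths $f_\theta$, $0\le\theta\le\pi/2$, each with law $\nu$, which coincide on $[0,a(\delta)]$ and have two further properties. Given this common part, $f_0$ and $f_{\pi/2}$ are independent. Uniformly over $|\theta-\theta'|\le\delta^2$, the paths $f_\theta$ and $f_{\theta'}$ are $\delta$-close with probability $1-O(\delta^\infty)$.
\end{lemma}

Let $Q_\delta$ be the conditional expectation under $\nu$ given the path on $[0,a(\delta)]$. Take $k:=\lceil1/\delta\rceil$, so that $a(\delta_k)=O(\delta^\infty)$. We divide $[0,\pi/2]$ into at most $2\delta^{-2}$ intervals of length at most $\delta^2$ and apply \eqref{eq:it2} to each. The triangle inequality gives, for $n\ge1$,
\begin{equation}\label{eq:germ}
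2\|\varphi_{n+k}-Q_\delta\varphi_{n+k}\|_2^2
=\E\big[(\varphi_{n+k}(f_0)-\varphi_{n+k}(f_{\pi/2}))^2\big]
\le C\delta^{-4}(x_n-x_{n+k})+O(\delta^\infty).
\end{equation}

\subsection{Forgetting the beginning}

The next lemma is a symmetrization argument in the spirit of \cite{DKS}.

\begin{lemma}\label{lem:rev}
If $a(\delta)\le1/9$, then $\|KQ_\delta G\|_2\le\frac34\|G\|_2$ for every centred $G\in L^2(\nu)$.
\end{lemma}

\begin{proof}
Put $F=Q_\delta G$ and $a=a(\delta)$. Time reversal $\mathcal R$ preserves $\nu$, and $J\mathcal R=J$. Hence $KF=K\big(\frac12(F+F\circ\mathcal R)\big)$.

Realize the excursion as the norm of a three-dimensional Brownian bridge $Y$. By the Markov property, $\E[F\cdot F\circ\mathcal R]$ is the covariance of $\E[F\mid Y_a]$ and $\E[F\circ\mathcal R\mid Y_{1-a}]$. The coordinates of $Y$ are independent, and each has correlation $a/(1-a)\le1/8$ between the times $a$ and $1-a$. Expanding in Hermite polynomials, we see that the covariance is at most $\|F\|_2^2/8$. Therefore $\|KF\|_2^2\le\frac9{16}\|F\|_2^2$.
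\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
By Lemma~\ref{lem:rev}, $\sqrt{x_{j+1}}\le\frac34\sqrt{x_j}+\|\varphi_j-Q_\delta\varphi_j\|_2$. Since $(\sqrt{x_j}-\sqrt{x_{j+1}})^2\le x_j-x_{j+1}$, it follows that
\[
x_j\le32(x_j-x_{j+1})+32\|\varphi_j-Q_\delta\varphi_j\|_2^2 .
\]
Take $j=n+k$ and use \eqref{eq:germ}. With $M=C\delta^{-4}$ we obtain, for all $n\ge1$,
\[
x_{n+k+1}\le M(x_n-x_{n+k+1})+O(\delta^\infty),
\quad\text{so that}\quad
x_{n+k+1}\le\frac M{1+M}\,x_n+O(\delta^\infty).
\]
Iterating this inequality gives, for all $i\ge0$,
\[
x_{1+i(k+1)}\le\exp\Big(-\frac i{1+M}\Big)+O(\delta^\infty).
\]
For large $n$ choose $\delta=n^{-1/6}$ and $i=\lfloor(n-1)/(k+1)\rfloor$. Then $i/(1+M)$ is of order $n^{1/6}$, and $x_n=O(n^{-p})$ for every $p$.

Now let $\varphi$ be any $1$-Lipschitz function. We may assume that it vanishes at the zero path, so that $|\varphi(e)|\le\|e\|_\infty$. Truncate it at $\pm n$. The bound just proved applies to the centred truncation divided by $2n$. The remainder has $L^2$ norm $O(n^{-p})$ for every $p$, because $\|e\|_\infty$ has Gaussian tails. With \eqref{eq:K}, this proves \eqref{eq:rate}.

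Lipschitz functions are dense in $L^2(\nu)$, and conditional expectations are contractions. Hence $\E_\nu[G\mid J^n]\to\int G\dd\nu$ in $L^2(\nu)$ for every $G\in L^2(\nu)$. Applied to the indicator of a set in $\bigcap_n\sigma(J^n)$, this proves exactness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
The covariance bound follows from \eqref{eq:rate} and the Cauchy--Schwarz inequality. Gordin's theorem \cite{Gor} gives the central limit theorem, with the stated variance, for any centred $\varphi\in L^2$ of an ergodic measure-preserving map such that $\sum_n\|\E[\varphi\mid J^n]\|_2<\infty$. Theorem~\ref{thm:mix} verifies these hypotheses.
\end{proof}

\section{Proof of the result on the zeta map, Theorem~\ref{thm:zeta}}\label{sec:zeta}

(i) The paths $[w_n]$ converge in law to $\nu$ \cite{Kai}. As $\zeta$ is a bijection, so do the paths $[\zeta^jw_n]$, and the joint laws are tight. Consecutive pairs all have the same law. It is therefore enough to show that every subsequential limit $(e,f)$ of $([w_n],[\zeta w_n])$ satisfies $f=Je$ almost surely. By Skorokhod's representation, we may assume that the convergence is almost sure.

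Let $Z_j$ be the number of up-steps of $w_n$ ending at height $j$, with $Z_0=0$. The number of down-steps ending at height $j$ is $Z_{j+1}$. Let $T_j$ be the number of steps ending at height at most $j$. By the definition of $\zeta$,
\[
(\zeta w_n)(T_j)=\sum_{i\le j}(Z_{i+1}-Z_i)=Z_{j+1},
\]
and hence
\[
T_j=\sum_{i\le j}(Z_i+Z_{i+1})=2\sum_{0\le i<j}(\zeta w_n)(T_i)+(\zeta w_n)(T_j).
\]
With $H_n(y):=T_{\lfloor y\sqrt{2n}\rfloor}/(2n)$, this reads
\[
H_n(y)=2\int_0^y[\zeta w_n](H_n(z))\dd z+O\big(n^{-1/2}\|[\zeta w_n]\|_\infty\big).
\]
The occupation measure of $e$ has no atoms, so $H_n\to H$ pointwise. In the limit, $H(y)=2\int_0^yf(H(z))\dd z$. Thus $\ell=2f\circ H$, which means $f=Je$.

(ii) Let $\varphi$ be bounded and continuous, with $\int\varphi\dd\nu=0$. Averaging over cycles is an orthogonal projection, and it takes the same value on a function and on its composition with $\zeta$. For every $k$, therefore,
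\[
\Big\|\frac1{|\mathcal O(w_n)|}\sum_{w\in\mathcal O(w_n)}\varphi([w])\Big\|_2
\le\Big\|\frac1k\sum_{j<k}\varphi([\zeta^jw_n])\Big\|_2 .
\]
By (i), the right side tends to $\|k^{-1}\sum_{j<k}\varphi\circ J^j\|_{L^2(\nu)}$ as $n\to\infty$. This tends to $0$ as $k\to\infty$, because $J$ is ergodic. Letting $\varphi$ range over a countable convergence-determining family gives the convergence of the measures.

For each $k$, the probability measures carried by at most $k$ points form a closed set which does not contain $\nu$. Hence $|\mathcal O(w_n)|\to\infty$ in probability. \qed

\appendix

\section{Proof of the variance bounds, Lemma~\ref{lem:var}}\label{app:cov}

(i) Condition on $\rk(S)$. Let $\sigma$ be the clock of $e(S)$, and let $\sigma_0=\sigma-\lambda$. A further sampled time lies in $(g,S)$ exactly when its lineage joins that of $S$ above $\sigma_0$ and on the left. We call this a success. We call a lineage free if it has not yet joined that of $S$.

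For $z>\sigma_0$, let $\alpha(z)$ be the probability of success for one free lineage at clock $z$. Let $\beta(z)$ be the probability that two distinct free lineages at clock $z$ both succeed. By Theorem~\ref{thm:ald},
\[
\alpha(z)=\tfrac12\big(1-\exp(\sigma_0-z\wedge\sigma)\big),\qquad
\beta'=(\alpha-\beta)+\one_{\{z<\sigma\}}(\alpha-2\beta).
\]
In the second formula, the first term accounts for the two lineages merging with each other. The second accounts for either of them joining the lineage of $S$. We have $0\le\beta\le\alpha\le(\lambda\wedge1)/2$, which gives the bound on $\E[S-g]$. With $\eta:=\beta-\alpha/2$ we also have
\[
|\beta'|\le\lambda\wedge1,\qquad|\eta|\le(\lambda\wedge1)/4,\qquad|\eta'|\le5/4 .
\]

Take two sampled times with clocks $z'\ge z>\sigma_0$. The higher lineage is still free at $z$ with probability $\exp(z\wedge\sigma-z'\wedge\sigma)$. The probability that both succeed is therefore
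\[
k(z',z)=\tfrac12\alpha(z)+\exp(z\wedge\sigma-z'\wedge\sigma)\,\eta(z).
\]
The conditional second moment in the lemma equals $2\int_{\sigma_0}^\infty\int_z^\infty k(z',z)\dd P(z')\dd P(z)$. As $P(+\infty)=0$, integration by parts gives
\[
\int_z^\infty k(z',z)\dd P(z')=-\beta(z)P(z)+\eta(z)Q(z),\qquad
Q(z):=\one_{\{z<\sigma\}}\int_z^\sigma\exp(z-z')P(z')\dd z'.
\]
Here $Q(\sigma)=0$, and $Q'=Q-P$ below $\sigma$. We integrate by parts once more. There is no boundary term at $\sigma_0$: if $\sigma_0$ is finite then $\alpha$ and $\beta$ vanish there, and $P$ vanishes near $-\infty$. The second moment thus equals
\[
\int_{\sigma_0}^\infty\beta'P^2\dd z-2\int_{\sigma_0}^\sigma P\,\big(\eta'Q+\eta(Q-P)\big)\dd z .
\]
By Young's inequality, $\|Q\|_{L^2(\sigma_0,\sigma)}\le(\lambda\wedge1)\|P\|_2$. The last display is therefore at most $(1+\frac52+1)(\lambda\wedge1)\|P\|_2^2$.

(ii) We may assume that $\sigma_0$ is finite. Two lineages with clocks $z,z'>\sigma_0$ lie in the same excursion above $y$ with probability $1-\exp(\sigma_0-z\wedge z')$. The sum over \emph{all} excursions above $y$ thus has mean
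\[
\int_{\sigma_0}^\infty\!\!\int_{\sigma_0}^\infty\big(1-\exp(\sigma_0-z\wedge z')\big)\dd P(z)\dd P(z')
=\int_{\sigma_0}^\infty\exp(\sigma_0-s)P(s)^2\dd s .
\]
The sum over excursions of height less than $\eps$ does not change if $P$ is modified beyond $\sigma_1$. If $\sigma_1$ is finite, let $P$ go linearly to $0$ on $[\sigma_1,\sigma_1+1/n]$ and vanish afterwards. Apply the formula and let $n\to\infty$. \qed

\section{Brownian estimates}\label{app:bm}

We use three standard descriptions of $\nu$, see \cite[Chapters~XI and~XII]{RY}.

First, the excursion is the norm of a three-dimensional Brownian bridge.

Second, $f(u)=(1-u)\,\mathsf R(u/(1-u))$ has law $\nu$, where $\mathsf R$ is a three-dimensional Bessel process started at $0$. Fix $u_0\in(0,1)$ and $s_0=u_0/(1-u_0)$, and normalize the clock by $\tau(u_0)=0$. Lamperti's representation provides a Brownian motion $B$, independent of $\mathsf R$ on $[0,s_0]$, such that for $\sigma\ge0$
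\begin{equation}\label{eq:lamp}
\xi(\sigma)=\mathsf R(s_0)\exp(B_\sigma+\sigma/2),\quad T(\sigma)=s_0+\int_0^\sigma\xi^2,\quad
m=\frac T{1+T},\quad F:=f\circ m=\frac\xi{1+T}.
\end{equation}

Third, let $n_\eta(x)=x(2\pi\eta^3)^{-1/2}\exp(-x^2/2\eta)$. On $[\eta,1-\eta]$, the law of the excursion is a constant multiple of the law of Brownian motion killed at $0$, started from $n_\eta(x)\dd x$ and weighted by $n_\eta$ of its endpoint. Since $n_\eta\le C/\eta$ and $\int_0^\infty n_\eta\le C\eta^{-1/2}$, every event $\mathcal A$ concerning this part of the path satisfies
\begin{equation}\label{eq:ac}
\nu(\mathcal A)\le C\eta^{-3/2}\sup_x\P_x(\mathcal A),
\end{equation}
where $\P_x$ is the law of Brownian motion started at $x$.

\subsection{Proof of Lemma~\ref{lem:typ}}

\emph{Conditions (E1), (E2), (F1), (F2).} The $\frac13$-H\"older constant of the excursion has Gaussian tails. The same is true of $s^{-1/2}\max_{[0,s]}e$, uniformly in $s$. With time reversal, this settles (E1), (E2), (F2) and the part of (F1) concerning $f$.

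Under $\nu$, the function $h$ has the law of the quantile function $H^{-1}$ of an excursion $e$. If $e$ is $\Lambda$-H\"older, it spends time at least $(|y-y'|/\Lambda)^3$ between any two of its values $y,y'$. So $H^{-1}$ is $\Lambda$-H\"older too.

\emph{Condition (F3).} Use \eqref{eq:lamp} with $u_0=1/\Lambda$. Put $\sigma_1=3\log(1/a_1)$, which is $O(\sqrt{\log(1/\delta)})$. If (F3) fails, then $T(\sigma_1)\ge a_1/2$. On the other hand,
\[
T(\sigma_1)\le s_0+\sigma_1\mathsf R(s_0)^2\exp\Big(\sigma_1+2\max_{[0,\sigma_1]}B\Big),
\]
where $s_0\le2/\Lambda$ and $\sigma_1\exp(\sigma_1)/a_1=\delta^{-o(1)}$. Hence either $\mathsf R(s_0)^2\ge\Lambda^{1/4}s_0$, or $\max_{[0,\sigma_1]}B\ge\frac14\log\Lambda$. The first event has probability $O(\delta^\infty)$. The second has probability at most $2\exp(-(\log\Lambda)^2/(32\sigma_1))=O(\delta^\infty)$.

\emph{Condition (E3).} Call a Brownian passage from $z$ to $z+3r$ good if it has the following properties. It lasts at most $C_0r^2$ and stays above $z-C_0r$. At each of the levels $z,z+r,z+2r$, it has local time at least $r/C_0$ and at least $r/(C_0\eps)$ marked excursions.

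Marked excursions arrive at a rate proportional to $1/\eps$ per unit of local time, and $r/\eps\to\infty$. By scaling and the law of large numbers, we can fix $C_0$ so that a passage is good with probability at least $7/8$, for all small $\delta$.

The completion time of an upcrossing of $[y_j,y_j+\rho/2]$ is a stopping time. After it, the first passages through the $N$ blocks of generation $j$ are independent. By Hoeffding's inequality, fewer than $3N/4$ of them are good with probability at most $\exp(-N/32)$.

Under (E1) there are at most $\Lambda/\rho$ generations, each with at most $\rho^{-4}$ such upcrossings, and all branches lie in $[\eta,1-\eta]$ for $\eta=\rho^4$. A union bound and \eqref{eq:ac} show that, outside an event of probability $O(\delta^\infty)$, the first window is a good passage for at least $3N/4$ blocks of every branch. By time reversal the same holds for the second window. At least $N/2$ blocks of every branch then have both properties, and they are good. \qed

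\subsection{Proof of Lemma~\ref{lem:interp}}

Take $u_0=a(\delta)$ and a common path $\mathsf R$ on $[0,s_0]$. Let $B,\bar B$ be independent Brownian motions, independent of this path. Define $f_\theta$ by \eqref{eq:lamp}, with $B$ replaced by $B^\theta=B\cos\theta+\bar B\sin\theta$. Only the assertion on closeness needs proof.

Let $Z=\sup_{\sigma\ge0}(|B_\sigma|+|\bar B_\sigma|)/(1+\sigma)$, which has moments of all orders. Differentiating \eqref{eq:lamp} in $\theta$ gives $|\partial_\theta\xi|\le Z(1+\sigma)\xi$ and $|\partial_\theta T|\le2Z(1+\sigma)T$. Hence
\[
|\partial_\theta m|\le2Z(1+\sigma)(1-m),\qquad|\partial_\theta F|\le3Z(1+\sigma)F .
\]
We have $m'=F^2$ and $h(m(\sigma))=h(u_0)+\frac12\int_0^\sigma F$. It follows that
\[
(\partial_\theta h)(m(\sigma))=\frac12\int_0^\sigma\partial_\theta F-\frac{\partial_\theta m}{2F}(\sigma),
\qquad
\|\partial_\theta h\|_{L^2(0,1)}\le\tfrac12\|\partial_\theta F\|_{L^1}+\tfrac12\|\partial_\theta m\|_{L^2}.
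\]
By the Cauchy--Schwarz inequality, $\int_0^\infty(1+\sigma)F\dd\sigma\le(\int_0^\infty(1+\sigma)^4\dd m)^{1/2}$. After an integration by parts we obtain
\[
\|\partial_\theta h\|_2+\|\partial_\theta m\|_2\le\Xi_\theta:=CZ\Big(1+\int_0^\infty(1+\sigma)^3(1-m(\sigma))\dd\sigma\Big).
\]

Put $\sigma_*=4\sup_{\sigma\ge0}(|B^\theta_\sigma|-\sigma/4)+4\log^+(1/\mathsf R(s_0))$. Then $\xi(\sigma)^2\ge\exp((\sigma-\sigma_*)/2)$, and so
\[
1-m(\sigma)=\frac1{1+T(\sigma)}\le1\wedge\exp\big((\sigma_*-\sigma)/2\big).
\]
Thus $\Xi_\theta\le CZ(1+\sigma_*)^4$. For every $p\ge1$ we have $\|\sigma_*\|_p\le C_p\log(1/\delta)$, uniformly in $\theta$. If $0\le\theta'-\theta\le\delta^2$, then
\[
\|d(f_\theta,f_{\theta'})\|_p\le\int_\theta^{\theta'}\|\Xi_\vartheta\|_p\dd\vartheta\le C_p\,\delta^2\log^4(1/\delta).
\]
Markov's inequality, with $p$ arbitrary, gives $\P(d(f_\theta,f_{\theta'})>\delta)=O(\delta^\infty)$. \qed

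\end{document}
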